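\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\av}{av}
\newcommand{\II}{\mathrm{II}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mean}[1]{\langle #1\rangle}

\begin{document}

\title[Long-lived closed timelike minimal hypersurfaces]{Closed timelike minimal hypersurfaces in Lorentz-Minkowski 4-space can avoid singularities for an arbitrarily long time}
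\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every spatially closed timelike minimal surface in Lorentz-Minkowski 3-space has singularities. We show that they must appear within a time proportional to the size of the region containing the surface, and that no such bound holds one dimension higher. For every $T$ we construct a smooth embedded timelike minimal hypersurface in Lorentz-Minkowski 4-space whose time slices are tori that stay arbitrarily close to a fixed circle for a time $T$. The tori are supported against their own tension by waves of high frequency. The main step is an approximation theorem, valid in all ambient dimensions at least four and without symmetry or smallness assumptions: a toroidal hypersurface carrying null dust is a uniform limit of smooth timelike minimal hypersurfaces on every compact time interval.
\end{abstract}

\maketitle

\section{Introduction}

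A hypersurface in the Lorentz-Minkowski space $\LL^{n+1}$ is called {\it timelike minimal} if its induced metric is Lorentzian and its mean curvature is zero. It describes a membrane in $\RR^n$ moving under its own tension. For $n=2$ such a surface is a sum of two null curves, and this representation gives precise control of its singularities. Akamine \cite{A} used it to decide, for a number of diffeomorphism types, which of them occur. Singularities are also unavoidable in this dimension: Nguyen and Tian \cite{NT} proved that no closed curve evolves smoothly for all time. See \cite{BHNO,JNO,P} for related results.

For $n\geq 3$ there is no representation formula, and it is a basic question whether singularities are still forced. A round sphere released from rest shrinks to a point. Swallowtails and cuspidal edges have been found by asymptotic and numerical methods \cite{B,EH}. Wong \cite{W} proved that axially symmetric compact initial data lead to singularities in the future or in the past. He also asked whether any compact hypersurface has a global smooth evolution, and suggested that none does.

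The natural reason to expect this is that a closed membrane has tension but no pressure, so that it should collapse in a time comparable to its size. The aim of this paper is to show that this principle is correct for $n=2$ and false in the physical dimension $n=3$.

\begin{theorem}\label{thm:main}
For all $T>0$ and $\delta>0$ there is a $C^\infty$ timelike minimal embedding
\[
[-T,T]\times\TT^2\longrightarrow\LL^4,\qquad (t,\xi)\longmapsto (t,x(t,\xi)),
\]
of energy less than $\delta$, such that every torus $x(t,\TT^2)\subset\RR^3$ is within Hausdorff distance $\delta$ of a fixed unit circle.
\end{theorem}

Hence the size and the energy of a closed membrane give no bound at all on the time at which a singularity appears. By continuous dependence on the initial data, the behaviour in Theorem \ref{thm:main} occurs for an open set of smooth data. Our hypersurfaces depend on $T$, so the existence of a single one defined for all time remains open.

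More precisely, we prove the following three results.

\begin{itemize}
\item A closed timelike minimal surface in $\LL^3$ that stays in the unit disk and has no singularity for $|t|\leq T$ satisfies $T<56$ (Theorem \ref{thm:string}).
\smallskip
\item In $\LL^4$, a thin torus of revolution around the unit circle can be kept almost at rest for any prescribed time by {\it null dust}, that is, by a stream of massless particles running along it (Theorem \ref{thm:ring}).
\smallskip
\item For every $n\geq3$, the dust can be replaced by oscillations of the hypersurface itself. Each toroidal hypersurface with null dust in $\LL^{n+1}$, in the sense of Definition \ref{def:dust}, is a uniform limit of smooth timelike minimal hypersurfaces on every compact time interval (Theorem \ref{thm:approx}).
\end{itemize}

The oscillations have wavelength and amplitude of order $h^2$, where $h\to0$, so their slopes are not small. On a curved background a single wave of this kind generally breaks after a time that does not depend on $h$. If $n\geq3$, we can divide its energy among many weak waves whose directions differ by angles of order $h$. Each weak wave breaks late, and diffraction suppresses the interaction between different waves. To pass from approximate to exact solutions we must control a linearized operator whose potential has size $h^{-2}$. The key estimate, Proposition \ref{prop:L2}, says that its inverse is bounded uniformly in $h$.

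We close with some related work and the ideas taken from it. Limits of oscillating timelike minimal surfaces of dimension two were studied by Neu \cite{N} and in \cite{BHNO}. Rings supported by a current are known in physics as vortons \cite{DS}. Theorem \ref{thm:approx} is an analogue of the approximation of Einstein-null dust spacetimes by vacuum spacetimes, proposed by Burnett \cite{Bu} and proved in various settings in \cite{HL,LR,T}. The equation for our leading term is a periodic form of the diffractive Hunter-Saxton equation, which Al\`i and Hunter \cite{AH} derived formally for variational wave equations. Correcting an approximate solution of very high order is a method of Gu\`es \cite{G}. For the instabilities that oscillations of large amplitude have in general, see \cite{CGM}. Finally, we recover a derivative in a transport equation by using a wave equation, as Klainerman and Rodnianski do in \cite{KR}.

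\section{Closed membranes and null dust}

We write $\TT=\RR/2\pi\mathbb{Z}$, and $x^0$ denotes the time coordinate of $\LL^{n+1}$.

\begin{definition}
A {\it closed membrane} on an interval $I$ is a smooth timelike minimal immersion $f=(t,x)\colon I\times\Sigma\to\LL^{n+1}$, where $\Sigma$ is a closed connected manifold of dimension $n-1$. Its {\it energy} is the flux of the divergence-free vector field $-\nabla x^0$ through a slice. It equals $\int_\Sigma(1-v^2)^{-1/2}dA$, where $v$ is the normal velocity.
\end{definition}

\subsection{The lifespan of closed membranes in $\LL^3$}

We use the decomposition into null curves in the following global form.

\begin{fact}[\cite{BHNO}, see also \cite{NT}]\label{fact:dAlembert}
A closed membrane in $\LL^3$ can be parametrized so that
$x(t,s)=\frac12\left(\varphi(s+t)-\psi(s-t)\right)$,
where $\varphi$ and $\psi$ are plane curves of unit speed, $x$ is periodic in $s$, and $x_s\neq0$.
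\end{fact}

The arguments of \cite{NT,P} separate the images of $\varphi'$ and $\psi'$ by a line. To obtain a bound independent of the energy, we do this locally and estimate how fast the line can turn.

\begin{theorem}\label{thm:string}
If a closed membrane on $[-T,T]$ in $\LL^3$ satisfies $|x|\leq1$, then $T<56$.
\end{theorem}

\begin{proof}
Suppose that $\delta:=4/T\leq1/14$. Let $|\sigma-\sigma'|\leq2T$. Holding $s-t$ or $s+t$ fixed in Fact \ref{fact:dAlembert}, we get $|\varphi(\sigma)-\varphi(\sigma')|\leq4$ and $|\psi(\sigma)-\psi(\sigma')|\leq4$. Moreover $|\varphi'(\sigma)-\psi'(\sigma')|\geq2\min|x_s|>0$.

Put $I_j=[jT,(j+1)T]$. The images of $I_{j-1}\cup I_j$ under $\varphi'$ and $\psi'$ are arcs of the unit circle whose distance is bounded below. So there are a constant $c>0$ and affine functions $F_j(y)=e_j\cdot y-c_j$ with $|e_j|=1$ such that
\[
F_j(\varphi')\geq c,\qquad F_j(\psi')\leq0\qquad\text{on }I_{j-1}\cup I_j .
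\]
Let $\av$ denote the average over $I_j$. Since $|\av\varphi'|,|\av\psi'|\leq\delta$, we have $|c_i|\leq\delta$ and $\av|e_i\cdot\varphi'|\leq3\delta$ for $i=j,j+1$.

Suppose that $d_j:=e_{j+1}-e_j\neq0$, and let $\nu$ be a unit vector orthogonal to $d_j$. We claim that $\av|\nu\cdot\varphi'|\leq6\delta$. If $|e_j+e_{j+1}|\geq1$, this holds because $\nu$ is parallel to $e_j+e_{j+1}$. Otherwise $|d_j|>1$, and the inequalities $e_i\cdot\varphi'\geq-\delta$ show that $\varphi'\neq\pm d_j/|d_j|$ on $I_j$. Then $\nu\cdot\varphi'$ does not change sign, and the claim follows again. Therefore
\[
(1-6\delta)|d_j|\leq\av|d_j\cdot\varphi'|\leq\delta|d_j|+2\av|(F_{j+1}-F_j)(\varphi')|,
\]
and so $\av(F_j+F_{j+1})(\varphi')\geq|d_j|/4$. This is also true if $d_j=0$. With $x_j=x(0,jT)$ we obtain
\[
\pi_j:=(e_j+e_{j+1})\cdot(x_{j+1}-x_j)\geq\frac T2\av(F_j+F_{j+1})(\varphi')\geq\max\Big\{cT,\frac{T|d_j|}8\Big\}.
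\]
Summation by parts over $0\leq j<J$ gives $\sum\pi_j\leq4+2\sum|d_j|\leq4+(16/T)\sum\pi_j$. Hence $\sum\pi_j\leq8$ for every $J$, which contradicts $\pi_j\geq cT$.
\end{proof}

\subsection{Hypersurfaces with null dust}

For a timelike hypersurface $f$, let $g$ be the induced metric, $\bm n$ a unit normal, $\II=-\langle d\bm n,df\rangle$ the second fundamental form and $H=\operatorname{tr}_g\II$. Gradients and divergences refer to $g$.

\begin{definition}\label{def:dust}
Let $I$ be an open interval. A {\it dust membrane} on $I$ consists of a smooth timelike immersion $f=(t,x)\colon I\times\TT^{n-1}\to\LL^{n+1}$, a smooth $\TT$-valued function $u$ and a smooth function $\rho>0$ with the following properties.
\begin{itemize}
\item[(i)] The vector field $\ell=\nabla u$ is future-directed and null, and
\begin{equation}\label{eq:dust}
\dv(\rho\ell)=0,\qquad H=\rho\,\II(\ell,\ell).
\end{equation}
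\item[(ii)] On some slice $\{t=\mathrm{const}\}$, $u$ is the first component of a diffeomorphism $(u,z^1,\dots,z^{n-2})$ onto $\TT^{n-1}$.
\end{itemize}
Its {\it energy} is the flux of $\rho(\ell t)\ell-\nabla t$ through a slice.
\end{definition}

Extend the functions $z^i$ so that $\ell z^i=0$. Then $y=(t,u,z)$ is a global coordinate system. Indices $i,j$ refer to $z$, and indices $a,b$ to all coordinates. We have
\begin{equation}\label{eq:coord}
g^{uu}=g^{ui}=0,\qquad g^{tt}<0,\qquad \ell=\omega\,\partial_t,\quad \omega:=g^{tu}>0 .
\end{equation}
The matrix $(g^{ij})$ is positive definite, because the $dz^i$ are orthogonal to the null covector $du$ and independent of it.

\section{Thin tori with null dust in $\LL^4$}

In this section we construct the dust membranes needed for Theorem \ref{thm:main}. The dust runs at about $45^\circ$ to the meridians, so that it nearly cancels the tension in both principal directions.

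\begin{theorem}\label{thm:ring}
For all $T,\delta>0$ there is an embedded dust membrane on $(-T,T)$ in $\LL^4$, of energy less than $\delta$, whose slices are within Hausdorff distance $\delta$ of a fixed unit circle.
\end{theorem}

\subsection{The equations}
We describe the meridian by its support function $p(t,\vartheta)$. Put $\nu=(\cos\vartheta,\sin\vartheta)$ and
\[
f(t,\vartheta,\alpha)=(t,r\cos\alpha,r\sin\alpha,\zeta),\qquad (r,\zeta)=(1,0)+p\nu+p_\vartheta\nu_\vartheta .
\]
Let $R=p+p_{\vartheta\vartheta}$, $v=p_t$, $\gamma=(1-v^2)^{-1/2}$ and $D=\partial_t-(v_\vartheta/R)\partial_\vartheta$, so that $D(r,\zeta)=v\nu$. If $R>0$, $r>0$ and $|v|<1$, then $f$ is a timelike embedding. It has the orthonormal frame $e_0=\gamma D$, $e_1=R^{-1}\partial_\vartheta$, $e_2=r^{-1}\partial_\alpha$, whose dual frame is $dt/\gamma$, $\omega^1=R\,d\vartheta+v_\vartheta dt$, $r\,d\alpha$. For the outward normal, the non-zero components of $\II$ are
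\[
\II_{00}=\gamma^3Dv,\quad \II_{01}=\frac{\gamma^2v_\vartheta}R,\quad \II_{11}=-\frac\gamma R,\quad \II_{22}=-\frac{\gamma\cos\vartheta}r .
\]
We use the unknown $U=(U_1,U_2,U_3)$, a function of $(t,\vartheta)$ with $U_3=v$, and set
\[
c=\sqrt2\,\gamma r(1+U_1),\quad s=\sqrt{c^2-1},\quad \ell=\frac{ce_0+se_1+e_2}r,\quad \rho=\frac{\gamma(1+U_2)}s,\quad \mu=\frac\rho{r^2}.
\]
Then $\ell$ is null. A form $k\omega^1-E\,dt$ is closed if and only if $RDk+kv+E_\vartheta=0$. So the conditions $d\ell^\flat=0$ and \eqref{eq:dust} read
\begin{equation}\label{eq:axi}
\begin{aligned}
RD(s/r)+(s/r)v+\sqrt2\,(U_1)_\vartheta&=0,\\
RD(\rho c)+\rho cv+(U_2)_\vartheta&=0,\\
(1+\mu c^2)\gamma^2RDv+2\mu cs\gamma v_\vartheta&=\mu s^2-1+(\mu-1)R\cos\vartheta/r .
\end{aligned}
\end{equation}
Up to terms of second order in $U$ and $\hat r=r-1$,
\[
s/r=1+\hat r+2U_1,\qquad \rho c=\sqrt2(1-\hat r-U_1+U_2),\qquad \mu s^2=1+2U_1+U_2 .
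\]
We solve \eqref{eq:axi} for $RDU=RU_t-(U_3)_\vartheta U_\vartheta$, using $RD\hat r=U_3R\cos\vartheta$. The result is
\begin{equation}\label{eq:axi2}
RU_t+\cL U=\mathcal Q(U,U_\vartheta,\hat r,R\cos\vartheta),\qquad p_t=U_3,
\end{equation}
where $\mathcal Q$ is real analytic and vanishes to second order at $0\in\RR^8$, and $\cL=B_1\partial_\vartheta+B_0$ with
\[
B_1=\frac1{\sqrt2}\begin{pmatrix}1&0&0\\1&1&0\\0&0&4/3\end{pmatrix},\qquad
B_0=\begin{pmatrix}0&0&1/2\\0&0&3/2\\-2/3&-1/3&0\end{pmatrix}.
\]
On the $k$-th Fourier mode $\cL$ acts as $\cL_k=ikB_1+B_0$. With $\hat k=ik/\sqrt2$ we have
\[
\det(\sigma+\cL_k)=(\sigma+\hat k)^2\big(\sigma+\tfrac43\hat k\big)+\tfrac56\sigma+\tfrac23\hat k
=\tfrac23\hat k(1-k^2)+\tfrac16(5-11k^2)\sigma+O(\sigma^2).
\]
Thus $0$ is an eigenvalue of $\cL_k$ only for $k=0,\pm1$, and in these cases it is simple.

For $U=0$ we have $\mu s^2-1=-2\hat r^2+O(\hat r^3)$ and $\mu-1=-4\hat r+O(\hat r^2)$. Hence, with $X_0=(0,0,\cos\vartheta,\cos\vartheta)\in\RR^8$,
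\begin{equation}\label{eq:F0}
\mathcal Q(\varepsilon X_0)=\varepsilon^2F^0+O(\varepsilon^3),\qquad F^0=(0,0,-1-\cos2\vartheta).
\end{equation}
Since $(0,0,1)$ is in the range of $B_0$ and $\cL_{\pm2}$ are invertible, there is a real trigonometric polynomial $W^0(\vartheta)$ with $\cL W^0=F^0$.

\subsection{Solution in complex time}
For a tube of radius $\varepsilon$, solutions of the linearized initial value problem may grow like $e^{Ct/\varepsilon}$. We avoid this growth by not prescribing initial data.

Let $\Omega\subset\mathbb C$ be the open rhombus with vertices $\pm T$ and $\pm iT'$. We choose $T'\in[T,2T]$ so that, for each non-zero eigenvalue $\sigma$ of each $\cL_k$, the function $\operatorname{Re}(\sigma t)$ is not constant on any side. This excludes only countably many values. For $\lambda\geq0$, let $\mathcal X_\lambda$ be the space of series $F=\sum F_k(t)e^{ik\vartheta}$ with $F_k$ holomorphic in $\Omega$ and
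\[
\|F\|_\lambda=\sum_k\sup_{t\in\Omega}e^{(2T-|t|)(|k|+\lambda)}|F_k(t)|<\infty .
\]
Then $\|F\|_0\leq\|F\|_\lambda$ and $\|FG\|_\lambda\leq\|F\|_0\|G\|_\lambda$. On the $k$-th mode, the operator $\int_0^t$ has norm at most $(|k|+\lambda)^{-1}$.

\begin{lemma}\label{lem:inverse}
For $\lambda\geq1$ and $0<\varepsilon\leq\varepsilon_0(\lambda)$ there is an operator $\cS$ on $\mathcal X_\lambda$ such that $(\varepsilon\partial_t+\cL)\cS F=\varepsilon F$ and
\[
\|\cS F\|_\lambda+\|\partial_\vartheta\cS F\|_\lambda\leq C(\varepsilon+\lambda^{-1})\|F\|_\lambda,\qquad \|\partial_t\cS F\|_\lambda\leq C\|F\|_\lambda ,
\]
where $C$ is independent of $\lambda$ and $\varepsilon$. These three operators are strongly continuous in $\varepsilon$ and preserve the functions that are real for real $t$.
\end{lemma}

\begin{proof}
On a suitable invariant subspace of $\cL_k$ we put
\[
(\cS F)_k(t)=\int_{t_*}^te^{-\cL_k(t-t')/\varepsilon}F_k(t')\,dt',
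\]
integrating along a segment. For large $|k|$ we use the whole space $\mathbb C^3$ and $t_*=iT'\operatorname{sgn}k$. Then $\operatorname{Re}(ik(t-t'))\geq|k||t-t'|/\sqrt2$. The eigenvalues of $B_1$ are positive, and $B_0$ can be treated by Duhamel's formula. This gives
\begin{equation}\label{eq:kernel}
|e^{-\cL_k(t-t')/\varepsilon}|\leq Ce^{-c_0(1+|k|)|t-t'|/\varepsilon},\qquad c_0>0 .
\end{equation}
For the finitely many remaining $k$ we split $\mathbb C^3$ into generalized eigenspaces. For an eigenvalue $\sigma\neq0$, let $t_*$ be the vertex at which $\operatorname{Re}(\sigma t)$ has its strict minimum. Then \eqref{eq:kernel} holds again. For the simple eigenvalue $0$ we take $t_*=0$, so that $\cS=\int_0^t$.

The weights at $t$ and $t'$ differ by a factor of at most $e^{(|k|+\lambda)|t-t'|}$. So, where \eqref{eq:kernel} holds, $\cS$ has norm at most $C\varepsilon/(1+|k|)$ if $\varepsilon\lambda$ is small. This proves the first estimate, and the second follows from $\partial_t\cS F=F-\varepsilon^{-1}\cL\cS F$. Continuity in $\varepsilon$ holds on each mode, and hence strongly. To preserve real functions, we average $\cS$ with its conjugate under the isometry $F\mapsto\overline{F(\bar t,\vartheta)}$.
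\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
For $F\in\mathcal X_\lambda$ put
\[
W=\varepsilon W^0+\cS F,\qquad q=\int_0^tW_3\,dt',\qquad U=\varepsilon W,\qquad p=\varepsilon(1+q).
\]
The argument of $\mathcal Q$ in \eqref{eq:axi2} is then $\varepsilon(X_0+X)$, where
\[
X=\big(W,\ W_\vartheta,\ q\cos\vartheta-q_\vartheta\sin\vartheta,\ (q+q_{\vartheta\vartheta})\cos\vartheta\big),
\]
and \eqref{eq:axi2} becomes
\begin{equation}\label{eq:fixed}
F=\varepsilon^{-2}\mathcal Q(\varepsilon(X_0+X))-F^0-(q+q_{\vartheta\vartheta})\,\partial_t\cS F .
\end{equation}
By Lemma \ref{lem:inverse}, and since $\int_0^t$ gains one $\vartheta$-derivative, $X$ and $q+q_{\vartheta\vartheta}$ are affine functions of $F$ with Lipschitz constant $C(\varepsilon+\lambda^{-1})$. At $F=0$ their norms are at most $C_\lambda\varepsilon$. By the product inequality, $X\mapsto\varepsilon^{-2}\mathcal Q(\varepsilon(X_0+X))$ is Lipschitz on the unit ball of $\mathcal X_\lambda$, uniformly in $\lambda$ and in small $\varepsilon$.

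We fix $\lambda$ large and then take $\varepsilon$ small. The right side of \eqref{eq:fixed} has Lipschitz constant at most $1/2$ on the unit ball. By \eqref{eq:F0}, it is $O(\varepsilon)$ at $F=0$. So there is a real fixed point $F=O(\varepsilon)$, which depends continuously on $\varepsilon$. It gives a real analytic solution on $(-T,T)$ with $U=O(\varepsilon^2)$, $p_\vartheta=O(\varepsilon^2)$ and $p,R=\varepsilon+O(\varepsilon^2)$.

The closed form $\ell^\flat$ has period $2\pi$ along the parallels. Its period along the meridians is $\int_0^{2\pi}(s/r)R\,d\vartheta=2\pi\varepsilon+O(\varepsilon^2)$. By continuity, there are arbitrarily small $\varepsilon$ for which this equals $2\pi/k$ with $k\in\mathbb N$. Then $k\ell^\flat=du$ for a $\TT$-valued function $u$, and $(u,\alpha)$ is a diffeomorphism of each slice onto $\TT^2$. Thus $(f,u,\rho/k^2)$ is a dust membrane. Its energy and the distance of its slices from the circle are $O(\varepsilon)$.
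\end{proof}

\section{Approximation by timelike minimal hypersurfaces}

In this section we prove the following theorem and deduce Theorem \ref{thm:main}.

\begin{theorem}\label{thm:approx}
Let $n\geq3$, let $(f,u,\rho)$ be a dust membrane on $I$ in $\LL^{n+1}$, and let $I'\subset I$ be a compact interval. For all small $h$ with $1/h\in\mathbb N$ there is a smooth function $\phi_h$ on $I'\times\TT^{n-1}$ such that $f+\phi_h\bm n$ is a timelike minimal immersion and
\[
|\phi_h|+|\partial_t\phi_h|\leq Ch^2,\qquad |d\phi_h|\leq C .
\]
The energies of these immersions converge to that of the dust membrane.
\end{theorem}

We use the coordinates of \eqref{eq:coord} on a compact interval $[t_0,t_1]\subset I$ containing $I'$ in its interior. Finitely many times we shall increase $t_0$ by an arbitrarily small amount. Put
\[
\kappa=\II(\ell,\ell),\quad \kappa_1=\II(\ell,\nabla z^1),\quad \beta=g^{11}>0,\quad \tau=-\kappa/\omega,\quad \Delta=g^{ij}\partial_i\partial_j .
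\]
The symbol $\partial$ stands for all first derivatives in $y$, and $\partial_z$ for those in $z$.

\subsection{Normal graphs and profiles}
Let $g_r=g-2r\II+O(r^2)$ be the metric of the parallel hypersurface $f+r\bm n$. Its volume element is $\mu\operatorname{vol}_g$ with $\mu=1-Hr+O(r^2)$. The map $f+\phi\bm n$ induces the metric $g_\phi+d\phi^2$, whose volume element is $L(y,\phi,d\phi)\operatorname{vol}_g$, where
\[
L(y,r,p)=\mu\sqrt Q,\qquad Q=1+g_r^{-1}(p,p).
\]
If $\phi$ is small and $Q>0$, this map is a timelike immersion. It is minimal if and only if
\[
\cE(\phi):=\dv L_p-L_r=0,\qquad\text{where } L_p=\mu Q^{-1/2}g_r^{-1}p .
\]
By \eqref{eq:coord},
\begin{equation}\label{eq:gr}
g_r^{-1}(du,du)=2\kappa r+O(r^2),\qquad g_r^{-1}(du,dz^1)=2\kappa_1r+O(r^2).
\end{equation}

A {\it profile} is a smooth function $a(y,\theta,Z,h)$, where $(\theta,Z)\in\TT^2$ and $h$ is near $0$. For $1/h\in\mathbb N$ it defines a function of $y$ through
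\[
\theta=u/h^2,\qquad Z=z^1/h .
\]
Accordingly, we differentiate profiles by the rule $d=d_y+h^{-2}du\,\partial_\theta+h^{-1}dz^1\partial_Z$. The operators $\partial_t$, $h\partial_z$ and $h^2\partial_u$ map profiles to profiles. The letter $\cP$ denotes an unspecified profile, possibly tensor-valued, and in identities between profiles $O(h^j)$ means $h^j\cP$. We write $\mean a$ for the mean over $(\theta,Z)$, $\bar a$ for the mean over $\theta$, and $\Pi a=a-\bar a$. Antiderivatives in $\theta$ and $Z$ are taken with mean zero.

Let $\phi=h^2\Phi$ with a profile $\Phi$, and put $w=\Phi_\theta$. Then $p=w\,du+h\Phi_Zdz^1+h^2d_y\Phi$. From \eqref{eq:gr} we get $Q=1+O(h^2)$ and
\begin{gather*}
L_p=w\ell+O(h),\qquad L_r=-H+\kappa w^2+O(h),\\
L_p(du)=h^2(2\kappa\Phi w+\ell\Phi)+O(h^3),\qquad L_p(dz^1)=h\beta\Phi_Z+O(h^2).
\end{gather*}
Therefore $\cE[\Phi]:=\cE(h^2\Phi)$ is a smooth function of $y$, $h$ and the $2$-jet of $\Phi$. Its value at $h=0$ is
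\begin{equation}\label{eq:E0}
\cE_0[\Phi]=2\ell w+(\dv\ell)w+\beta\Phi_{ZZ}+\kappa(2\Phi w_\theta+w^2)+H .
\end{equation}
Since $h^2w\,\cE[\Phi]=\dv(h^2wL_p)-\partial_\theta L$, we have the exact identities
\begin{equation}\label{eq:means}
\mean{\cE[\Phi]}=\dv\mean{L_p}-\mean{L_r},\qquad \mean{w\,\cE[\Phi]}=\dv\mean{wL_p}.
\end{equation}
At $h=0$ they become
\begin{equation}\label{eq:means0}
\mean{\cE_0[\Phi]}=H-\kappa\mean{w^2},\qquad \mean{w\,\cE_0[\Phi]}=\dv(\mean{w^2}\ell).
\end{equation}
This explains \eqref{eq:dust}. We call $\Phi_0(y,\theta,Z)$ a {\it leading profile} if $\cE_0[\Phi_0]=0$ and $\mean{(\partial_\theta\Phi_0)^2}=\rho$.

\subsection{Approximate solutions}

\begin{lemma}\label{lem:leading}
There is a leading profile on the whole interval $[t_0,t_1]$ which is even in $Z$.
\end{lemma}

\begin{proof}
We seek $\Phi_0=\sqrt\rho\,W(y,\theta,MZ)$ with $M\in\mathbb N$. In this proof we write $w=W_\theta$, $\alpha=\kappa\sqrt\rho/\omega$ and $b=\beta/(2\omega)>0$. By \eqref{eq:dust}, the conditions on $W$ are
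\begin{equation}\label{eq:W}
w_t+M^2bW_{ZZ}+\alpha\big(Ww_\theta+\tfrac12w^2+\tfrac12\big)=0,\qquad\mean{w^2}=1 .
\end{equation}
Separating the mean in $\theta$, we are led to the following equation for $w$ with $\bar w=0$:
\begin{equation}\label{eq:w}
\begin{gathered}
w_t+M^2b\,\partial_\theta^{-1}w_{ZZ}+\alpha\Pi\big(Ww_\theta+\tfrac12w^2\big)=0,\\
W:=\partial_\theta^{-1}w+\frac{\alpha}{2M^2b}\,\partial_Z^{-2}\big(\overline{w^2}-\mean{w^2}\big).
\end{gathered}
\end{equation}
It conserves $\mean{w^2}$, so it implies \eqref{eq:W} if $\mean{w^2}=1$ at $t_0$.

The variables $(u,z)$ are only parameters. The operator $\partial_\theta^{-1}\partial_Z^2$ is skew-adjoint and commutes with $\partial_\theta$ and $\partial_Z$. So the usual energy estimates for transport equations hold in $H^k(\TT^2)$, $k\geq3$, uniformly in $M$. In particular, smooth data have a unique solution, smooth in all variables, as long as its $H^3$ norm is bounded.

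First consider the solution $w^*(y,\theta)$, independent of $Z$ and $M$, with initial value $N^{-1/2}\cos\theta$. As the nonlinearity is quadratic, we can fix $N\in\mathbb N$ so large that $w^*$ exists on $[t_0,t_1]$. For each integer $j$,
\[
w_j=w^*(y,\theta_j),\qquad \theta_j=\theta+jZ-M^2j^2\int_{t_0}^tb\,dt',
\]
also solves \eqref{eq:w}. Let $w$ be the solution with the same initial value as $w^{(0)}=\sum_{1\leq|j|\leq N}w_j$. It is even in $Z$, and $\mean{w^2}=1$.

If we insert $w^{(0)}$ in \eqref{eq:w}, the error is $O(M^{-2})$ plus the cross terms
\[
\alpha\sum_{j\neq j'}\Pi\big(\partial_\theta^{-1}w_j\,\partial_\theta w_{j'}+\tfrac12w_jw_{j'}\big).
\]
These are series in $e^{i(l\theta_j+l'\theta_{j'})}$ with $l$, $l'$ and $l+l'$ all non-zero. The coefficients are smooth in $y$, rapidly decreasing and independent of $M$. The operator $\partial_t+M^2b\,\partial_\theta^{-1}\partial_Z^2$ multiplies such an exponential by
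\[
-iM^2b\,\frac{ll'(j-j')^2}{l+l'},
\]
whose modulus is at least $M^2b/2$. Divide each coefficient by this factor and subtract the resulting series from $w^{(0)}$. This changes $w^{(0)}$ by $O(M^{-2})$, and the new function satisfies \eqref{eq:w} up to $O(M^{-2})$, both in every $H^k(\TT^2)$. For large $M$, the $H^3$ estimate for the difference shows that $w$ stays within $O(M^{-2})$ of this function. Hence $w$ exists on $[t_0,t_1]$.
\end{proof}

\begin{remark}
This is where $n\geq3$ is essential. Without the variable $Z$, \eqref{eq:W} gives $dw/dt=-\alpha(w^2+1)/2$ along characteristics, and $w$ blows up before $|\int\alpha\,dt|$ reaches $2\pi$.
\end{remark}

For a leading profile $\Phi_0$ with $w=\partial_\theta\Phi_0$, the linearization of \eqref{eq:E0} is
\[
\mathcal A\Xi=2\ell\Xi_\theta+(\dv\ell)\Xi_\theta+\beta\Xi_{ZZ}+2\kappa(\Phi_0\Xi_\theta)_\theta+2\kappa w_\theta\Xi .
\]

\begin{lemma}\label{lem:A}
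Let $R(y,\theta,Z)$ be smooth. Suppose that, for some smooth function $\varrho(y)$,
\begin{equation}\label{eq:compat}
\mean R=\kappa\varrho,\qquad \mean{wR}+\dv(\varrho\ell)=0 .
\end{equation}
Then $\mathcal A\Xi+R=0$ has a smooth solution $\Xi$.
\end{lemma}

\begin{proof}
We first solve the equation modulo functions of $y$ alone. Its mean in $\theta$ is $\beta\bar\Xi_{ZZ}=2\kappa\overline{w\Xi_\theta}-\bar R$. Modulo functions of $y$, this determines $\bar\Xi$ from $\Xi_\theta$, with the normalization $\mean\Xi=0$. The remaining part is a linear evolution equation for $\Xi_\theta$ with the same energy estimates as \eqref{eq:w}. We solve it with initial value $\Xi_\theta=\varrho w/(2\rho)$, and obtain $\mathcal A\Xi+R=c(y)$.

Linearizing \eqref{eq:means0} gives $\mean{\mathcal A\Xi}=-2\kappa\mean{w\Xi_\theta}$ and $\mean{w\mathcal A\Xi}=\dv(2\mean{w\Xi_\theta}\ell)$. Since $\mean{wc}=0$, the second identity yields $\dv((2\mean{w\Xi_\theta}-\varrho)\ell)=0$. By the initial condition, $2\mean{w\Xi_\theta}=\varrho$. The first identity now gives $c=0$.
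\end{proof}

Condition \eqref{eq:compat} is achieved by moving the background and adjusting the two phases. Given a function $m(y)$, let $S(y)$ and $B(y)$ solve
\begin{equation}\label{eq:SB}
\ell S+\kappa m=0,\qquad \ell B+\langle\nabla z^1,\nabla S\rangle+2\kappa_1m=0 .
\end{equation}
The first equation says that $S_t=\tau m$.

\begin{lemma}\label{lem:modulate}
Let $j\geq2$. Let $\Phi$ be a profile such that $\Phi|_{h=0}$ is a leading profile and $\cE[\Phi]=O(h^j)$. After increasing $t_0$ slightly, we can choose $m$, $S$, $B$ so that
\[
\tilde\Phi=\Phi(y,\theta+h^{j-2}S,Z+h^{j-1}B,h)+h^{j-2}m
\]
has the same two properties, and $h^{-j}\cE[\tilde\Phi]|_{h=0}$ satisfies \eqref{eq:compat} with respect to $\tilde\Phi|_{h=0}$.
\end{lemma}

\begin{proof}
We compute in the shifted variables, which does not affect means. Put $\eta=h^j$, $\tilde u=u+\eta S$ and $\tilde z=z^1+\eta B$. Then
\[
\cE[\tilde\Phi]=h^{-2}\partial_\theta L_p(d\tilde u)+h^{-1}\partial_ZL_p(d\tilde z)+\dv_yL_p-L_r,
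\]
evaluated at
\[
r=h^2\Phi+\eta m,\qquad p=\Phi_\theta\,d\tilde u+h\Phi_Z\,d\tilde z+h^2d_y\Phi+\eta\,dm .
\]
We compare this with the case $\eta=0$. By \eqref{eq:gr} and \eqref{eq:SB}, the quantities $g_r^{-1}(d\tilde u,d\tilde u)$ and $g_r^{-1}(d\tilde u,d\tilde z)$ change by $O(\eta h^2)$. Hence $L_p(d\tilde u)$ changes by $\eta\,\ell m+O(\eta h^2)$, and $L_p(d\tilde z)$ changes by $\eta\langle\nabla z^1,\nabla m\rangle+O(\eta h)$. The explicit terms do not depend on $(\theta,Z)$, so $\cE[\tilde\Phi]=O(h^j)$. It follows that $\tilde\Phi|_{h=0}$ is a leading profile.

Let $R$ and $\tilde R$ be the coefficients of $h^j$ in $\cE[\Phi]$ and $\cE[\tilde\Phi]$, and let $w=\Phi_\theta|_{h=0}$. To leading order, $(r,p)$ changes by $\eta(m,dm+w\,dS)$ at the point $(0,w\,du)$, where $L_{pp}=g^{-1}-w^2\ell\otimes\ell$. We insert this in \eqref{eq:means} and use $\mean w=0$, $\mean{w^2}=\rho$ and $\ell S=-\kappa m$. We find
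\begin{align*}
\mean{\tilde R}&=\mean R+\hat\Box m+D(m,S),\qquad \hat\Box m:=\dv(\nabla m-\rho(\ell m)\ell),\\
\mean{w\tilde R}&=\mean{wR}+\dv\big(\rho\nabla S-\mean{w^3}(\ell m)\ell+mY\big).
\end{align*}
Here $Y$ is a smooth vector field, and $D$ denotes various linear differential operators of order at most one with smooth coefficients. In terms of $\varrho'=\varrho-\mean{w^3}\ell m$, condition \eqref{eq:compat} becomes
\begin{equation}\label{eq:meanfield}
\hat\Box m=\kappa\varrho'+D(m,S)-\mean R,\qquad \dv(\varrho'\ell)=-\dv(\rho\nabla S+mY)-\mean{wR}.
\end{equation}

We cut off the two source terms near $t_0$ and solve \eqref{eq:meanfield} among functions vanishing near $t_0$. Use the norm $\|F\|=\sum_{|\alpha|\leq k}\|e^{-\lambda t}\partial^\alpha F\|_{L^2([t_0,t_1]\times\TT^{n-1})}$ with $\lambda$ large. Given $F$, define $m$ by $\hat\Box m=F$, then $S$ by $S_t=\tau m$, and $\varrho'$ by the second equation of \eqref{eq:meanfield}. The operator $\hat\Box$ is a wave operator for the Lorentzian metric $g+\rho\,du^2$, for which the slices are spacelike. So the energy estimate bounds $m$, $\partial m$, $S$, $\partial S$ and $\partial S_t$ by $C\lambda^{-1}\|F\|$.

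By \eqref{eq:coord}, the only other terms in $\dv(\rho\nabla S)$ are multiples of $\partial_z^2S$. Also by \eqref{eq:coord}, $\Delta m=F+\partial_t(Dm)+Dm$. Applying $\Delta$ to $S_t=\tau m$, we get
\begin{equation}\label{eq:regain}
\partial_t(\Delta S+Dm)=\tau F+Dm+(\partial_tg^{ij})\partial_i\partial_jS .
\end{equation}
Hence $\|\Delta S\|\leq C\lambda^{-1}(\|F\|+\|\partial_z^2S\|)$. Ellipticity of $\Delta$ on the tori $\{(t,u)=\mathrm{const}\}$ gives $\|\partial_z^2S\|\leq C(\|\Delta S\|+\|\partial_zS\|)$, by induction on $k$. Thus $\|\partial_z^2S\|\leq C\lambda^{-1}\|F\|$.

Consequently the right side of the first equation of \eqref{eq:meanfield} is an affine function of $F$ whose linear part has norm at most $C_k/\lambda$. The Neumann series converges for every $k$ and gives a smooth solution.
\end{proof}

\begin{proposition}\label{prop:WKB}
For every $J$ there is a profile $\Phi$ such that $\Phi|_{h=0}$ is a leading profile and $\cE[\Phi]=O(h^J)$.
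\end{proposition}

\begin{proof}
Start from the profile $\Phi_0$ of Lemma \ref{lem:leading}. Suppose that $\cE[\Phi]=h^jR+O(h^{j+1})$ with $j\geq1$, where $R$ satisfies \eqref{eq:compat}. With $\Xi$ from Lemma \ref{lem:A} we then have $\cE[\Phi+h^j\Xi]=O(h^{j+1})$. For $j=1$, note that $\cE[\Phi_0]$ is invariant under $(Z,h)\mapsto(-Z,-h)$. So $R$ is odd in $Z$, and \eqref{eq:compat} holds with $\varrho=0$. For $j\geq2$ we apply Lemma \ref{lem:modulate} first.
\end{proof}

\subsection{The linearized equation}
Fix $\Phi$ as in Proposition \ref{prop:WKB} with $J\geq2$, and let $w=\Phi_\theta$. From now on $1/h$ is a large integer, and constants do not depend on $h$. The linearization of $\cE$ at $h^2\Phi$ is
\[
Pv=P_0v+Vv,\qquad P_0v=\dv(G\,dv),\quad G=L_{pp},\quad V=\dv L_{pr}-L_{rr}.
\]
Differentiating $L$ and using \eqref{eq:gr}, we obtain
\begin{equation}\label{eq:G}
G=g^{-1}-\xi\otimes\xi+O(h^2),\qquad \xi=w\ell+h\Phi_Z\nabla z^1,
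\end{equation}
as well as $L_{pr}(du)=2\kappa w+2h\kappa_1\Phi_Z+O(h^2)$ and $L_{pr}(dz^1)=2\kappa_1w+O(h)$. Therefore
\begin{equation}\label{eq:V}
V=2h^{-2}\kappa w_\theta+4h^{-1}\kappa_1w_Z+\cP .
\end{equation}
By \eqref{eq:G}, $G^{tt}\leq-c_0<0$, $G^{ti}=g^{ti}+O(h)$, and all other components are $g^{ab}+O(h^2)$. So for each profile $a$,
\begin{equation}\label{eq:Gda}
G\,da=h^{-2}a_\theta\,\ell+h^{-1}a_Z\nabla z^1+\cP .
\end{equation}
Finally, differentiating $\cE[\Phi]=O(h^J)$ in $\theta$ and $Z$ gives
\begin{equation}\label{eq:Jacobi}
Pw=\cP,\qquad P\Phi_Z=\cP .
\end{equation}

Although $\partial G$ is unbounded, the next lemma shows that $P_0$ satisfies a uniform energy estimate.

\begin{lemma}\label{lem:K}
There is a vector field $K$ with profile coefficients such that $Kt\geq1$, $K$ is uniformly timelike for the metric $G^{-1}$, and $\dv K$ and the Lie derivative $\cL_KG$ are bounded.
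\end{lemma}

\begin{proof}
Let $K=a\partial_t-\partial_u+hc^i\partial_i$ with profiles $a$ and $c^i$. Then $\dv K$ is bounded. By \eqref{eq:G} and \eqref{eq:Gda}, the only components of $\cL_KG$ that can be unbounded are
\begin{align*}
(\cL_KG)^{tt}&=-h^{-2}G^{tt}_\theta-2h^{-2}\omega a_\theta-2h^{-1}g^{t1}a_Z+\cP,\\
(\cL_KG)^{ti}&=-h^{-2}G^{ti}_\theta-h^{-1}\omega c^i_\theta-h^{-1}g^{i1}a_Z+\cP .
\end{align*}
They are bounded if we take $a=a_*+a_0+ha_1$, where $a_*$ is a constant and
\[
a_0=-\frac{\Pi G^{tt}}{2\omega},\quad a_1=-\frac{g^{t1}}\omega\partial_\theta^{-1}\partial_Za_0,\quad
c^i=-\frac1\omega\partial_\theta^{-1}\big(h^{-1}G^{ti}_\theta+g^{i1}a_Z\big).
\]
Since $G^{-1}=g+w^2du^2+O(h)$, the squared length of $K$ is $-2a/\omega+g_{uu}+w^2+O(h)$. It remains to take $a_*$ large.
\end{proof}

The current $(KF)\,G\,dF-\frac12G(dF,dF)K$ has divergence $(KF)P_0F+O(|\partial F|^2)$. Hence, if $F$ has zero Cauchy data at a time $t'$, then
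\begin{equation}\label{eq:energy}
\|\partial F(t)\|_{L^2}\leq C\Big|\int_{t'}^t\|P_0F(s)\|_{L^2}\,ds\Big| .
\end{equation}
Treating $V$ as a perturbation in \eqref{eq:energy} would only give the bound $e^{C/h}$ for $P$. We therefore use a second energy, adapted to the scales of the oscillation. For functions on a slice put
\[
\Lambda=\Big(1-h^2\sum_i\partial_i^2-h^4\partial_u^2\Big)^{1/2},\qquad |F|_k=\|\Lambda^kF\|_{L^2(\TT^{n-1})}.
\]
Multiplication by a profile is uniformly bounded for $|\cdot|_0$ and $|\cdot|_{\pm1}$.

\begin{lemma}\label{lem:high}
If $v$ is smooth and vanishes near $t_0$, then
\[
h^2|v_t(t)|_0^2+|v(t)|_1^2\leq C|v(t)|_0^2+C\int_{t_0}^t\big(|v|_0^2+|Pv|_0^2\big)\,ds .
\]
\end{lemma}

\begin{proof}
Put $\psi=(\omega\sqrt{-\det g})^{1/2}v$. Up to a smooth positive factor, $Pv$ equals $\partial_a(\Gamma^{ab}\psi_b)+V'\psi$, where $\Gamma=G/\omega$ and $V'=h^{-2}\cP$. The point of this normalization is that $\Gamma^{tu}=1+O(h^2)$.

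Let $Y=\partial_t-C_0h^2\partial_u$ with a constant $C_0$. The current
$\mathcal J^a=\Gamma^{ab}\psi_bY\psi-\frac12Y^a(\Gamma(d\psi,d\psi)-V'\psi^2)$
satisfies
\[
\partial_a\mathcal J^a=\big(\partial_a(\Gamma^{ab}\psi_b)+V'\psi\big)Y\psi-\tfrac12(Y\Gamma^{ab})\psi_a\psi_b+\tfrac12(YV')\psi^2 .
\]
Moreover $-\mathcal J^t=e-\frac12V'\psi^2$, where
\[
e=-\tfrac12\Gamma^{tt}\psi_t^2+\tfrac12\sum_{a,b\neq t}\Gamma^{ab}\psi_a\psi_b+C_0h^2\psi_u\Gamma^{tb}\psi_b .
\]
We have $\Gamma^{uu},\Gamma^{ui}=O(h^2)$. So, for $C_0$ large and $h$ small, $e$ is comparable to $\psi_t^2+|\partial_z\psi|^2+h^2\psi_u^2$. Since $Y$ preserves profiles, $Y\Gamma^{ab}=O(1)$, $Y\Gamma^{ub}=O(h^2)$ and $YV'=O(h^{-2})$. Thus $|\partial_a\mathcal J^a|\leq C(e+h^{-2}\psi^2+|Pv|^2)$. We integrate, apply Gronwall's inequality and multiply by $h^2$.
\end{proof}

\begin{proposition}\label{prop:L2}
Let $t_0<t'\leq t_1$, and let $v$ be smooth on $[t_0,t']\times\TT^{n-1}$ and vanish near $t_0$. Then, with $C$ independent of $h$ and $t'$,
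\[
\int_{t_0}^{t'}|v|_0^2\,dt\leq C\int_{t_0}^{t'}|Pv|_0^2\,dt .
\]
\end{proposition}

\begin{proof}
We argue by duality, with a test function modelled on Lemma \ref{lem:modulate}. Let $\lambda$ be large; constants in this proof do not depend on it. Put
\[
\|F\|_k^\pm=\Big(\int_{t_0}^{t'}e^{\pm2\lambda t}|F|_k^2\,dt\Big)^{1/2},\qquad \mathcal N=\lambda^{-1}\|v\|_0^- .
\]
Lemma \ref{lem:high} implies
\begin{equation}\label{eq:highw}
\|v\|_1^-\leq C\big(\|v\|_0^-+\|Pv\|_0^-\big).
\end{equation}
Solve the following equations backwards, with zero data at $t'$:
\[
P_0m=e^{-2\lambda t}v,\qquad S_t=\tau m,\qquad B_t=\Lambda^{-2}q,\quad q:=-\frac{\langle\nabla z^1,\nabla S\rangle+2\kappa_1m}\omega .
\]
The last two are \eqref{eq:SB}, except for the smoothing factor $\Lambda^{-2}$. By \eqref{eq:energy},
\begin{equation}\label{eq:mS}
\|(m,\partial m,S,\partial S,\partial S_t)\|_0^+\leq C\mathcal N .
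\end{equation}

{\it Step 1: second derivatives of $S$.} By \eqref{eq:coord} and \eqref{eq:G}, every function $F$ satisfies
\begin{equation}\label{eq:P0}
\begin{gathered}
P_0F=\Delta F+\partial_t(\cP\partial F)+\mathcal RF,\\
\mathcal RF=h^2\partial_u(\cP\partial F)+h^2\partial_z(\cP\partial F)+\cP\partial F .
\end{gathered}
\end{equation}
Here we have rewritten $\partial_u(\omega F_t)$ and $\partial_i(G^{ti}F_t)$ as $t$-derivatives plus terms $\cP\partial F$. Note that $|\mathcal RF|_{-1}\leq C|\partial F|_0$. As in \eqref{eq:regain},
\[
\partial_t(\Delta S+\cP\partial m)=\tau P_0m-\tau\mathcal Rm+\cP\cdot(m,\partial m,\partial_z^2S).
\]
Integration in $t$ gives $\|\Delta S\|_{-1}^+\leq C\mathcal N+C\lambda^{-1}\|\partial_z^2S\|_{-1}^+$.

The symbol of $\Lambda$ has Lipschitz constant at most $h$. So $[\Lambda,g^{ij}]$ has norm at most $Ch$ on $L^2$, as one sees from the Fourier series of $g^{ij}$. The elliptic estimate for $\Lambda^{-1}S$ therefore gives $|\partial_z^2S|_{-1}\leq C(|\Delta S|_{-1}+|\partial_zS|_0)$ for small $h$. Taking $\lambda$ large and using \eqref{eq:P0} again, we conclude that
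\begin{equation}\label{eq:S2}
\|\partial_z^2S\|_{-1}^++\|P_0S\|_{-1}^+\leq C\mathcal N .
\end{equation}

{\it Step 2: the function $B$.} The function $q$ is a linear combination of $m$ and $\partial_zS$ with smooth coefficients. By \eqref{eq:mS}, \eqref{eq:S2} and $|h\partial_z\partial_uS|_{-1}\leq C|\partial_uS|_0$,
\[
\|(q,q_t)\|_0^++\|(\partial_zq,h\partial_uq)\|_{-1}^+\leq C\mathcal N .
\]
Hence $\|(B,B_t,B_{tt})\|_0^+\leq C\mathcal N$ and $\|(\partial_zF,h\partial_uF)\|_1^+\leq C\mathcal N$ for $F=B,B_t$. Also
\[
h^{-1}(B_t-q)=\sum_ih\partial_i\Lambda^{-2}(\partial_iq)+h^2\partial_u\Lambda^{-2}(h\partial_uq).
\]
Together with \eqref{eq:P0}, this shows that
\begin{equation}\label{eq:B}
\|(B,B_t,\partial_zB,h\partial_uB)\|_0^++\|hP_0B\|_{-1}^++\|h^{-1}(B_t-q)\|_0^+\leq C\mathcal N .
\end{equation}

{\it Step 3: the test function.} Let $\Psi=m+wS+h\Phi_ZB$. It has zero Cauchy data at $t'$. We use the product rule $P(aF)=F\,Pa+2G(da,dF)+aP_0F$ with \eqref{eq:V}, \eqref{eq:Gda} and \eqref{eq:Jacobi}:
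\begin{align*}
P\Psi-P_0m={}&2h^{-2}w_\theta(\ell S+\kappa m)+2h^{-1}\omega w_Z(B_t-q)\\
&+wP_0S+h\Phi_ZP_0B+\cP\cdot(m,S,\partial S,B,B_t,\partial_zB,h\partial_uB).
\end{align*}
The first term on the right vanishes. So \eqref{eq:mS}, \eqref{eq:S2} and \eqref{eq:B} give $\|P\Psi-P_0m\|_{-1}^++\|\Psi\|_0^+\leq C\mathcal N$. As $P$ is symmetric with respect to $\operatorname{vol}_g$,
\[
\int e^{-2\lambda t}v^2=\int\Psi\,Pv-\int v\,(P\Psi-P_0m)\leq C\mathcal N\big(\|Pv\|_0^-+\|v\|_1^-\big).
\]
By \eqref{eq:highw}, this implies $\|v\|_0^-\leq C\lambda^{-1}(\|v\|_0^-+\|Pv\|_0^-)$. We finish by fixing $\lambda$ large.
\end{proof}

\subsection{Proofs of the main theorems}
The estimates above allow us to correct the approximate solution.

\begin{lemma}\label{lem:exact}
If $J$ is large, depending only on $n$, and $h$ is small, then there is a smooth function $v$ with $\cE(h^2\Phi+v)=0$ and $|v|+|\partial v|\leq h^3$ on $I'\times\TT^{n-1}$.
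\end{lemma}

We prove Lemma \ref{lem:exact} in Appendix \ref{app}.

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Put $\phi_h=h^2\Phi+v$. It satisfies the stated bounds, and $Q=1+O(h^2)$. So $f+\phi_h\bm n$ is a timelike minimal immersion. On it, $dx^0=dt+\bm n^0w\,du+O(h)$, and its energy is
\[
-\int Q\,L_{pp}(dt,dx^0)\sqrt{-\det g}=\int\big(\omega^2w^2-g^{tt}-\omega\bm n^0w\big)\sqrt{-\det g}+O(h),
\]
integrated over a slice. Since $\mean w=0$ and $\mean{w^2}=\rho+O(h)$, this converges to the energy of the dust membrane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:ring} with $T+2$ and $\delta/2$, and then Theorem \ref{thm:approx} with $I'=[-T-1,T+1]$. For small $h$, the map $f+\phi_h\bm n$ is an embedding, since it is a graph in a tubular neighbourhood of an embedded hypersurface. It satisfies $x^0=t+O(h^2)$ and $\partial_tx^0=1+O(h^2)$. So we can use $x^0$ in place of $t$ as a coordinate and restrict to $|x^0|\leq T$.
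\end{proof}

\begin{example}
Let $c(s)$ be any closed plane curve of length $2\pi$, parametrized by arclength. The static cylinder $(t,c(s),z)$ satisfies \eqref{eq:dust} with $u=s-t$ and $\rho=1$. The proof of Theorem \ref{thm:approx} uses only the metrics $g_r$, so it also applies in the flat spacetime $\LL^3\times\TT$. Hence, on every compact time interval, this cylinder is a uniform limit of timelike minimal hypersurfaces in $\LL^4$ that are periodic in $z$ and have no singularities. By Theorem \ref{thm:string}, this is impossible on long intervals for hypersurfaces invariant under translation in $z$.
\end{example}

\appendix
\section{Proof of Lemma \ref{lem:exact}}\label{app}

Let $\chi(t)$ be smooth, equal to $1$ near $t_0$ and to $0$ on $I'$. We solve $\cE(h^2\Phi+v)=\chi\cE[\Phi]$ with $v=0$ near $t_0$. While $(v,\partial v)$ is small, this is a quasilinear wave equation for which the slices are spacelike. Fix $k=n+6$ and put
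\[
E_j(t)=\sup_{s\leq t}\sum_{|\alpha|\leq j}\|\partial^\alpha v(s)\|_{L^2}.
\]
By the local existence theory and the Sobolev inequality, it suffices to show that $E_k\leq h^{J/2}$ implies $E_k\leq\frac12h^{J/2}$. Below, $\sigma$ denotes various exponents that depend only on $n$, and in particular not on $J$.

By Taylor's formula, the equation has the form
\begin{equation}\label{eq:nonlinear}
Pv+\sum_{|\alpha|\leq1,\ |\alpha'|\leq2}a_{\alpha\alpha'}(y,v,\partial v)\,\partial^\alpha v\,\partial^{\alpha'}v=(\chi-1)\cE[\Phi],
\end{equation}
where the derivatives of $a_{\alpha\alpha'}$ up to order $k$ are bounded by $Ch^{-\sigma}$. Proposition \ref{prop:L2} and Lemma \ref{lem:high} bound $hv_t$ by $Pv$ in the space-time $L^2$ norm. Therefore
\begin{equation}\label{eq:low}
E_0\leq Ch^{-\sigma}(E_k^2+h^J)\leq Ch^{J-\sigma}.
\end{equation}

Let $0\leq j<k$, and apply $K^j$ to \eqref{eq:nonlinear}, with $K$ from Lemma \ref{lem:K}. The principal part of $[K,P_0]$ is $(\cL_KG)^{ab}\partial_a\partial_b$. So $[K^j,P_0]$ has order at most $j+1$, its coefficients of order $j+1$ are bounded, and the others are at most $Ch^{-\sigma}$. The nonlinear terms containing $\partial^2K^jv$ perturb $G$ by at most $Ch^{J/2-\sigma}$ in $C^1$, so \eqref{eq:energy} holds for the perturbed operator. By the Sobolev inequality, the other nonlinear terms are at most $Ch^{J/2-\sigma}E_{j+1}$ in $L^2$. For large $J$ we obtain
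\begin{equation}\label{eq:Kj}
\|\partial K^jv(t)\|_{L^2}\leq C\int_{t_0}^tE_{j+1}\,ds+Ch^{-\sigma}(E_j+h^J).
\end{equation}

We recover the other derivatives from the equation. Let $\partial'$ denote derivatives in $(u,z)$, and write the principal part of $P_0$ in the frame $(K,\partial')$. The part not containing $K$ has as its symbol the restriction of $G$ to the covectors annihilating $K$. It is uniformly elliptic, since $K$ is uniformly timelike. Integrating by parts twice, we get the $H^2$ estimate for this part, with a uniform constant in the top order and a factor $h^{-\sigma}$ in the lower orders. For $j\geq1$, apply it to $\partial'^{\,l-2}K^{j+1-l}v$ for $l=2,\dots,j+1$ in turn. On each slice this gives
\[
\|\partial^{j+1}v\|_{L^2}\leq C\|\partial K^jv\|_{L^2}+C\|\partial^{j-1}P_0v\|_{L^2}+Ch^{-\sigma}E_j .
\]
By \eqref{eq:nonlinear}, the middle term is at most $Ch^{J/2-\sigma}E_{j+1}+Ch^{-\sigma}(E_j+h^J)$.

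Combining this with \eqref{eq:Kj} and Gronwall's inequality, we find $E_{j+1}\leq Ch^{-\sigma}(E_j+h^J)$ for $0\leq j<k$. By \eqref{eq:low} and induction, $E_k\leq Ch^{J-\sigma}$. This is less than $\frac12h^{J/2}$ if $J>2\sigma$ and $h$ is small. \qed

\begin{thebibliography}{99}

\bibitem{A} S.~Akamine, \emph{Singularities of generalized timelike minimal surfaces in Lorentz-Minkowski 3-space}, arXiv:2408.00313.

\bibitem{AH} G.~Al\`i and J.K.~Hunter, \emph{Diffractive nonlinear geometrical optics for variational wave equations and the Einstein equations}, Comm.\ Pure Appl.\ Math.\ {\bf 60} (2007), 1522--1557.

\bibitem{BHNO} G.~Bellettini, J.~Hoppe, M.~Novaga and G.~Orlandi, \emph{Closure and convexity results for closed relativistic strings}, Complex Anal.\ Oper.\ Theory {\bf 4} (2010), 473--496.

\bibitem{B} J.J.~Blanco-Pillado et al., \emph{Cuspidal singularities in collapsing domain walls}, arXiv:2605.22974.

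\bibitem{Bu} G.A.~Burnett, \emph{The high-frequency limit in general relativity}, J.\ Math.\ Phys.\ {\bf 30} (1989), 90--96.

\bibitem{CGM} C.~Cheverry, O.~Gu\`es and G.~M\'etivier, \emph{Large-amplitude high-frequency waves for quasilinear hyperbolic systems}, Adv.\ Differential Equations {\bf 9} (2004), 829--890.

\bibitem{DS} R.L.~Davis and E.P.S.~Shellard, \emph{Cosmic vortons}, Nuclear Phys.\ B {\bf 323} (1989), 209--224.

\bibitem{EH} J.~Eggers and J.~Hoppe, \emph{Singularity formation for time-like extremal hypersurfaces}, Phys.\ Lett.\ B {\bf 680} (2009), 274--278.

\bibitem{G} O.~Gu\`es, \emph{D\'eveloppement asymptotique de solutions exactes de syst\`emes hyperboliques quasilin\'eaires}, Asymptotic Anal.\ {\bf 6} (1993), 241--269.

\bibitem{HL} C.~Huneau and J.~Luk, \emph{High-frequency backreaction for the Einstein equations under polarized $\mathbb U(1)$ symmetry}, Duke Math.\ J.\ {\bf 167} (2018), 3315--3402.

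\bibitem{JNO} R.L.~Jerrard, M.~Novaga and G.~Orlandi, \emph{On the regularity of timelike extremal surfaces}, arXiv:1211.3162.

\bibitem{KR} S.~Klainerman and I.~Rodnianski, \emph{Improved local well-posedness for quasilinear wave equations in dimension three}, Duke Math.\ J.\ {\bf 117} (2003), 1--124.

\bibitem{LR} J.~Luk and I.~Rodnianski, \emph{High-frequency limits and null dust shell solutions in general relativity}, arXiv:2009.08968.

\bibitem{N} J.C.~Neu, \emph{Kinks and the minimal surface equation in Minkowski space}, Phys.\ D {\bf 43} (1990), 421--434.

\bibitem{NT} L.~Nguyen and G.~Tian, \emph{On smoothness of timelike maximal cylinders in three dimensional vacuum spacetimes}, Classical Quantum Gravity {\bf 30} (2013), 165010.

\bibitem{P} E.A.~Paxton, \emph{Embeddedness of timelike maximal surfaces in $(1+2)$-Minkowski space}, arXiv:1902.08952.

\bibitem{T} A.~Touati, \emph{The reverse Burnett conjecture for null dusts}, arXiv:2402.17530.

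\bibitem{W} W.W.Y.~Wong, \emph{Singularities of axially symmetric time-like minimal submanifolds in Minkowski space}, J.\ Hyperbolic Differ.\ Equ.\ {\bf 15} (2018), 1--13.

\end{thebibliography}
\end{document}
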